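\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\E}{{\mathcal E}}
\newcommand{\dist}{\mathrm{dist}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}{Example}

\title{Short proofs of volume growth bounds and Buser-type inequalities in graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Benson, Ralli and Tetali bounded the Laplacian eigenvalues of a regular graph in terms of the volume growth around a cut-set, through a Hardy inequality for $\lambda_2$ and two tridiagonal matrices for the higher eigenvalues. We prove a stronger form of their theorem in one paragraph, without splitting the graph into Dirichlet problems.

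We also give direct proofs of their Buser-type inequalities. If no shell around an optimal cut-set is larger than the cut-set, then listing the vertices shell by shell gives $\lambda_k\le\frac{\pi^2}{2}(k-1)^2h_{out}^2$ for every $k$, which improves their constants and has no error term. Their volume growth bounds under a lower bound on Ollivier curvature each follow from testing the curvature on a single distance function.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{History and Motivation}
On a closed Riemannian manifold, a lower bound on Ricci curvature limits how fast volume can grow away from a hypersurface. Buser \cite{Buser} used this fact, with a test function depending on the distance to the hypersurface, to bound the spectral gap in terms of the Cheeger constant. Agol optimized over such test functions, and Benson extended the method to the whole spectrum; see \cite{B15} for both.

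For graphs, Buser inequalities have been obtained from the heat semigroup under non-negative Bakry--\'Emery curvature \cite{KKRT} and under non-negative Ollivier curvature \cite{Munch}. Benson, Ralli and Tetali \cite{BRT} instead carried the volume growth method over to graphs. Their main theorem \cite[Theorems 5.2 and 5.3]{BRT} bounds the eigenvalues using only the sizes of the shells around a cut-set.\footnote{Statement numbers refer to the arXiv version of \cite{BRT}.} Their proof cuts the graph in two, quotes a comparison with the Dirichlet spectra of the halves, and reduces each half to a one-dimensional problem. To reach Buser-type inequalities, they add a lower bound on shells, Miclo's estimate of Hardy constants \cite{Miclo}, and the spectrum of a Toeplitz matrix.

The same paper bounds the growth of spheres under an arbitrary lower bound on Ollivier curvature \cite{Oll}, following work of Paeng \cite{Paeng} on positive curvature. For bounded-degree graphs of non-negative curvature, polynomial growth has recently been proved by Bai, Cheng and Hua \cite{BCH} and by Ding, Liu and Zhou \cite{DLZ}; the latter also report a proof announced by Brena, Hutchcroft and M\"unch. Those theorems do not cover negative lower bounds. We know of no proofs of the results treated below other than the ones in \cite{BRT}.

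\subsection{Summary of Results}
We prove the main theorem of \cite{BRT}, together with the Ollivier curvature bounds that feed into it and the Buser-type inequalities that come out of it. Beyond elementary inequalities, we use only the min-max principle and the spectrum of a path.

Theorem \ref{thm:main} compares the graph with one weighted path running through the cut-set. It contains \cite[Theorems 5.2 and 5.3]{BRT}. The test functions are constant on shells, as in \cite{Buser,B15,BRT} and as in eigenvalue interlacing for quotient matrices \cite{Haemers}. The simplification is that both sides of the cut-set are treated at once, so no Dirichlet problem on the graph and no decomposition theorem is needed.

The other results are proved by different routes from the original ones.
\begin{itemize}
\item Theorem \ref{thm:gap} gives an explicit bound on $\lambda_2$ from one test function and a count of the vertices far from the cut-set. It holds for cut-sets that need not be optimal. It implies \cite[Theorem 5.10]{BRT} without Miclo's theorem.
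\item Theorem \ref{thm:buser} shows that $\lambda_k\le\frac{\pi^2}{2}(k-1)^2h_{out}^2$ when no shell is larger than the optimal cut-set. The bounds in \cite{BRT} are $\lambda_2\le(\frac{27}{2}+o(1))h_{out}^2$ and $\lambda_k\le(\frac{27\pi^2}{16}+o(1))k^2h_{out}(n)^2$. We use the position of a vertex in a list as the coordinate, in place of its distance from the cut-set. Every position has mass one, so there are no weights, no lower bounds on shells and no parameter to optimize. Proposition \ref{prop:window} covers the version in which only the nearby shells are bounded.
\item Theorem \ref{thm:growth} gives the volume growth bounds \cite[Theorems 4.4--4.6]{BRT}, around any finite set. A distance function replaces the case-by-case potential of \cite{BRT}, and there are no triangles or four-cycles to keep track of.
\end{itemize}
We do not revisit the side results of \cite{BRT}, such as those on $CDE'$ curvature.

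\section{Notation}

Throughout, $G=(V,E)$ is a connected $d$-regular graph with $d\ge1$, and $N(x)$ is the set of neighbors of $x$. The graph is finite except possibly in Section \ref{sect:growth}. The normalized Laplacian has quadratic form
\[
\E(f)=\frac1d\sum_{xy\in E}\bigl(f(x)-f(y)\bigr)^2
\]
and eigenvalues $0=\lambda_1\le\lambda_2\le\dots\le 2$. Write $\|f\|^2=\sum_x f(x)^2$. By the \emph{min-max principle}, $\lambda_j\le\theta$ whenever $\E(f)\le\theta\|f\|^2$ on a $j$-dimensional space of functions.

The form $\sum_{t=1}^{m-1}(f(t+1)-f(t))^2$ of the path on $m$ vertices has eigenvectors $\cos\bigl(\pi(k-1)(t-\frac12)/m\bigr)$ for $1\le k\le m$. Its $k$-th eigenvalue is
\begin{equation}\label{eq:path}
4\sin^2\frac{\pi(k-1)}{2m}\le\frac{\pi^2(k-1)^2}{m^2}.
\end{equation}

For $A\subset V$, let $\partial_{out}A$ be the set of vertices outside $A$ with a neighbor in $A$. Put
\[
h_{out}=\min_{0<|A|\le|V|/2}\frac{|\partial_{out}A|}{|A|},\qquad
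h_{out}(n)=\min_{V_1,\dots,V_n}\ \max_i\frac{|\partial_{out}V_i|}{|V_i|},
\]
where the second minimum is over partitions of $V$ into $n\ge2$ non-empty sets. The smallest part has at most $|V|/2$ vertices, so $h_{out}\le h_{out}(n)$.

A \emph{cut-set} is a non-empty set $\Sigma\subset V$ together with a splitting $V\setminus\Sigma=V^+\sqcup V^-$ such that no edge joins $V^+$ to $V^-$. The signed distance $\delta$ equals $\pm\dist(\cdot,\Sigma)$ on $V^\pm\cup\Sigma$. It changes by at most $1$ along an edge. The \emph{shells} are the sets $\Sigma_i=\delta^{-1}(i)$, and we write $s=|\Sigma|$.

Finally, let $m_x$ be the probability measure with mass $\frac12$ at $x$ and mass $\frac1{2d}$ at each neighbor of $x$. The Ollivier curvature of an edge $yz$ is $\kappa(y,z)=1-W_1(m_y,m_z)$, where $W_1$ is the least expected distance under a coupling. If $f$ is $1$-Lipschitz, then averaging $f(b)-f(a)\le\dist(a,b)$ over an optimal coupling gives
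\begin{equation}\label{eq:test}
m_z(f)-m_y(f)\le1-\kappa(y,z),
\end{equation}
where $m_x(f)$ is the mean of $f$ under $m_x$. The distance to any non-empty set is $1$-Lipschitz.

\section{Volume Growth under Ollivier Curvature}\label{sect:growth}

As in \cite{BRT}, we single out the vertices that have only one neighbor in the preceding sphere. Testing curvature on distance functions is a familiar device; see \cite{MW}, and see \cite{DLZ} for distances to subsets of spheres. Here the useful set is a ball with one vertex removed.

\begin{theorem}\label{thm:growth}
Suppose that $\kappa\ge K$ on every edge. Let $X\subset V$ be finite and non-empty, and let $S_i$ be the set of vertices at distance $i$ from $X$. Then $|S_{i+1}|\le\gamma|S_i|$ for all $i\ge1$, where $\gamma=(d+1-2dK)/2$. If $G$ is bipartite, the same holds with $\gamma=(d-dK)/2$.
\end{theorem}

\begin{proof}
For $z\in S_i$, call its neighbors in $S_{i+1}$ its \emph{children}, and call a child \emph{private} if it has no other neighbor in $S_i$. Let $z$ have $c(z)$ children, of which $u(z)$ are private. The sum $\sum_{z\in S_i}(c(z)+u(z))$ counts every vertex of $S_{i+1}$ at least twice, so it suffices to prove $c(z)+u(z)\le2\gamma$. Fix $z$ and a neighbor $y\in S_{i-1}$.

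Let $f$ be the distance to $(S_0\cup\dots\cup S_i)\setminus\{z\}$. It vanishes at $y$ and on $N(y)\setminus\{z\}$. It equals $2$ on the private children of $z$, and $1$ at $z$ and on its other children. By \eqref{eq:test},
\[
\frac12+\frac{c(z)+u(z)}{2d}-\frac1{2d}\le1-K,
\]
that is, $c(z)+u(z)\le d+1-2dK$.

If $G$ is bipartite, let $f$ instead be the distance to $N(y)\setminus\{z\}$. (If this set is empty, then $G$ is a single edge and the claim is trivial.) Now $f(y)=1$, $f(z)=2$, and $f$ is odd on $N(z)$. A private child of $z$ has no neighbor in $N(y)\setminus\{z\}$, so $f\ge3$ there. By \eqref{eq:test},
\[
\Bigl(1+\frac{d+2u(z)}{2d}\Bigr)-\Bigl(\frac12+\frac1d\Bigr)\le1-K.
\]
Thus $u(z)\le1-dK$, and we add $c(z)\le d-1$.
\end{proof}

Since $|S_1|\le d|X|$, induction gives $|S_i|\le d\gamma^{i-1}|X|$ for $i\geq1$. When $X$ is a single vertex, this is \cite[Theorem 4.6]{BRT}. When $X=\Sigma$, it provides a growth bound for use in the next section.

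\section{Spectral Estimates from Volume Growth}

\subsection{Comparison with a weighted path}
Fix a cut-set $\Sigma$, integers $T^-<0<T^+$, and functions $\mu,\nu$ with
\begin{equation}\label{eq:shells}
0<s\mu(i)\le|\Sigma_i|\le s\nu(i)\qquad(T^-\le i\le T^+).
\end{equation}
Put $\zeta(i)=\nu(i-1)+\nu(i)$. For $g:\{T^-,\dots,T^+\}\to\R$, define
\[
Q(g)=\sum_{i=T^-+1}^{T^+}\zeta(i)\bigl(g(i)-g(i-1)\bigr)^2,\qquad
M(g)=\sum_{i=T^-}^{T^+}\mu(i)g(i)^2.
\]
In the coordinates $\sqrt{\mu(i)}\,g(i)$, the form $M$ is the squared Euclidean norm, and $Q$ has the tridiagonal matrix $L$ with
\[
L_{ii}=\frac{\zeta(i)+\zeta(i+1)}{\mu(i)},\qquad
L_{i-1,i}=L_{i,i-1}=\frac{-\zeta(i)}{\sqrt{\mu(i-1)\mu(i)}},
\]
where the terms $\zeta(T^-)$ and $\zeta(T^++1)$ are omitted. Deleting row and column $0$ leaves two diagonal blocks. These are exactly the matrices $A^-$ and $A^+$ of \cite{BRT}. Denote their eigenvalues by $\rho_1^\pm\le\rho_2^\pm\le\cdots$, and those of $L$ by $\theta_1\le\theta_2\le\cdots$.

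The Hardy constant $\rho^\pm$ is the least $\rho$ for which
\begin{equation}\label{eq:hardy}
\sum_{i=1}^{|T^\pm|}\bigl(\nu(\pm i)+\nu(\pm(i-1))\bigr)\phi(i)^2
\le2\rho\sum_{k=1}^{|T^\pm|}\mu(\pm k)\Bigl(\sum_{i=1}^k\phi(i)\Bigr)^2
\end{equation}
has a solution $\phi\not\equiv0$. The substitution $g(\pm k)=\sum_{i=1}^k\phi(i)$ shows that $\rho^\pm=\frac12\rho_1^\pm$.

\begin{theorem}\label{thm:main}
Assume \eqref{eq:shells}. Then $\lambda_j\le\frac12\theta_j$ for $1\le j\le T^+-T^-+1$, and
\[
\lambda_{k+l}\le\tfrac12\max\{\rho_k^+,\rho_l^-\}\qquad(1\le k\le T^+,\ 1\le l\le|T^-|).
\]
In particular, $\lambda_2\le\max\{\rho^+,\rho^-\}$.
\end{theorem}

\begin{proof}
Extend $g$ to $\Z$ by keeping it constant beyond each of $T^-$ and $T^+$, and set $f=g\circ\delta$. For $T^-<i\le T^+$, the number of edges between $\Sigma_{i-1}$ and $\Sigma_i$ is at most $d\min\{|\Sigma_{i-1}|,|\Sigma_i|\}\le ds\zeta(i)/2$. The function $f$ does not change along any other edge. Hence
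\begin{equation}\label{eq:pullback}
\E(f)\le\tfrac s2\,Q(g),\qquad \|f\|^2\ge sM(g).
\end{equation}
So the linear map $g\mapsto f$ is injective, and it takes any subspace on which $Q\le\theta M$ to a subspace of the same dimension on which $\E(f)\le\frac\theta2\|f\|^2$. The first $j$ eigenvectors of $L$ span such a subspace with $\theta=\theta_j$. The first $k$ eigenvectors of $A^+$ and the first $l$ of $A^-$, padded with zeros, span one of dimension $k+l$ with $\theta=\max\{\rho_k^+,\rho_l^-\}$. Apply the min-max principle.
\end{proof}

Hypothesis \eqref{eq:shells} passes to every smaller interval $[t^-,t^+]$ with $t^-<0<t^+$. We may therefore minimize the bound over these intervals and over the splittings $j=k+l$, which is the remaining assertion of \cite[Theorem 5.3]{BRT}.

\begin{remark}
In the displayed definition of $\rho^-$ in \cite{BRT}, the step between shells $i<0$ and $i+1$ has weight $\nu(i)+\nu(i-1)$. This is a misprint for $\nu(i)+\nu(i+1)$, the weight used in their matrix $A^-$ and in \eqref{eq:hardy}. To see that the correction is needed, take the $5$-regular Clebsch graph with $V^-=\{v\}$, $\Sigma=N(v)$ and $\mu(i)=\nu(i)=|\Sigma_i|/5$. The printed weights give $\rho^-=\frac12$ and $\rho^+=\frac34$, while $\lambda_2=\frac45$.
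\end{remark}

\subsection{An explicit bound on $\lambda_2$}
For the rest of the paper, fix a set $A$ with $0<|A|\le|V|/2$, and take
\[
\Sigma=\partial_{out}A,\qquad V^+=A,\qquad h=s/|A|.
\]
We call $A$ \emph{optimal} if $h=h_{out}$. Let $\nu$ be an even function on $\Z$ with $|\Sigma_i|\le s\nu(i)$ for all $i$. For $k\ge0$, put
\[
\mu_h(k)=1-h\sum_{i=0}^k\nu(i).
\]
Both $\{\delta\ge0\}\supset A$ and $\{\delta\le0\}=V\setminus A$ have at least $|A|=s/h$ vertices. Removing $k+1$ shells from each gives
\begin{equation}\label{eq:tails}
|\{\delta>k\}|\ge\frac{s\mu_h(k)}h,\qquad |\{\delta<-k\}|\ge\frac{s\mu_h(k)}h.
\end{equation}

The next proof interpolates between two distant sets, in the manner of Alon and Milman \cite{AM}. Its profile is the classical test function for weighted Hardy inequalities \cite{Muck,Miclo}.

\begin{theorem}\label{thm:gap}
If $n\ge1$ and $\mu_h(n-1)>0$, then
\[
\lambda_2\le\frac{h}{2\mu_h(n-1)R_n},\qquad\text{where}\quad R_n=\sum_{i=1}^n\frac1{\nu(i-1)+\nu(i)}.
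\]
\end{theorem}

\begin{proof}
By \eqref{eq:tails}, the shells $\Sigma_0,\dots,\Sigma_n$ are non-empty, so $R_n$ is finite. Let $f=\operatorname{sgn}(\delta)R_{\min\{|\delta|,n\}}$, with $R_0=0$. The edge count behind \eqref{eq:pullback}, which uses only $\nu$, gives $\E(f)\le sR_n$. Let $c$ be the mean of $f$. By \eqref{eq:tails},
\[
\|f-c\|^2\ge\frac{s\mu_h(n-1)}h\bigl((R_n-c)^2+(R_n+c)^2\bigr)\ge\frac{2s\mu_h(n-1)R_n^2}h.
\]
The result follows from $\lambda_2\le\E(f)/\|f-c\|^2$.
\end{proof}

For instance, suppose that $\nu\equiv1$ and $h<1$. Then $R_n=n/2$, and taking $n$ to be an integer nearest to $1/(2h)$ gives
\[
\lambda_2\le\frac{h^2}{hn(1-hn)}\le\frac{4h^2}{1-h^2}.
\]

To compare Theorem \ref{thm:gap} with the bound stated in \cite{BRT}, we use the following fact. It is \cite[Lemma 5.6]{BRT}, and it follows quickly from \eqref{eq:tails}.

\begin{lemma}\label{lem:lower}
If $A$ is optimal, then $|\Sigma_{\pm k}|\ge s\mu_h(k)$ for all $k\ge0$.
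\end{lemma}

\begin{proof}
The disjoint sets $\{\delta>k\}$ and $\{\delta<k\}$ have their outer boundaries in $\Sigma_k$, and each has at least $s\mu_h(k)/h$ vertices by \eqref{eq:tails}. Apply the definition of $h_{out}$ to the smaller one. The same argument works for $-k$.
\end{proof}

\begin{corollary}[{\cite[Theorem 5.10]{BRT}}]
Let $A$ be optimal, and suppose that the largest integer $T$ with $\mu_h(T)>0$ is at least $1$. Then
\[
\lambda_2\le\frac1{2B},\qquad\text{where}\quad B=\max_{1\le n\le T}R_n\sum_{k=n}^T\mu_h(k).
\]
\end{corollary}

\begin{proof}
Lemma \ref{lem:lower} gives $\mu_h(k)\le\nu(k)$. So for $1\le n\le T$,
\[
\sum_{k=n}^T\mu_h(k)\le\sum_{k=n}^T\nu(k)=\frac{\mu_h(n-1)-\mu_h(T)}h<\frac{\mu_h(n-1)}h.
\]
Now apply Theorem \ref{thm:gap}.
\end{proof}

\subsection{Buser-type inequalities for all eigenvalues}
The next theorem uses none of the results above. We order the vertices by levels, as in the bandwidth heuristic of Cuthill and McKee \cite{CM} (see also \cite{EGL}). We then compare quadratic forms by the Cauchy--Schwarz inequality along paths, as Diaconis and Saloff-Coste do in \cite{DSC}.

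\begin{theorem}\label{thm:buser}
If $|\Sigma_i|\le s$ for all $i$, then for $1\le k\le|V|$,
\[
\lambda_k\le2\pi^2(k-1)^2\frac{s^2}{|V|^2}\le\frac{\pi^2}2(k-1)^2h^2.
\]
If $A$ is optimal, then $h$ may be replaced by $h_{out}$, or by $h_{out}(n)$ for any $n\ge2$.
\end{theorem}

\begin{proof}
Name the vertices $1,\dots,|V|$ so that $\delta$ is non-decreasing. If $a<b$ are adjacent, then $a,a+1,\dots,b$ lie in at most two shells, so $b-a<2s$. An edge $ab$ with $a\le t<b$ satisfies $\delta(a)\le\delta(t)\le\delta(b)\le\delta(a)+1$, so it has an endpoint in the shell of $t$. For each $t$ there are thus at most $ds$ such edges. By Cauchy--Schwarz, every $f:V\to\R$ satisfies
\[
\E(f)\le\frac{2s}d\sum_{\substack{ab\in E\\a<b}}\ \sum_{t=a}^{b-1}\bigl(f(t+1)-f(t)\bigr)^2
\le2s^2\sum_{t=1}^{|V|-1}\bigl(f(t+1)-f(t)\bigr)^2.
\]
The min-max principle and \eqref{eq:path} give the first inequality. The second holds because $s/|V|\le h/2$.
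\end{proof}

This contains \cite[Corollary 5.11]{BRT} and both Buser-type inequalities announced in the introduction of \cite{BRT}. In \cite[Theorem 5.12]{BRT}, only the shells within distance about $1/h_{out}(n)$ of $\Sigma$ are assumed to be bounded. That version follows from Theorem \ref{thm:main}, with essentially the truncation chosen in \cite[Example 6]{BRT}. Using the whole matrix $L$ lets us remove the error term.

\begin{proposition}\label{prop:window}
Let $A$ be optimal and let $\eta\ge h_{out}$; for example, $\eta=h_{out}(n)$. Suppose that $|\Sigma_i|\le s$ whenever $\eta(|i|+1)<1$. Then $\lambda_k\le\frac{27\pi^2}{16}k^2\eta^2$ for $1\le k\le|V|$.
\end{proposition}

\begin{proof}
Since $\lambda_1=0$ and $\lambda_k\le2<\pi^2/3$, we may assume that $k\ge2$ and $k\eta\le\frac49$. Put $t=\lfloor\frac2{3\eta}\rfloor-1$. Then
\[
2t+1\ge\frac4{3\eta}-3\ge\frac{4(k-1)}{3k\eta}\ge3(k-1)\ge k.
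\]
Lemma \ref{lem:lower}, with $\nu(i)=1$ for $|i|\le t$, gives $s/3\le|\Sigma_i|\le s$ in that range. So Theorem \ref{thm:main} applies with $T^\pm=\pm t$, $\mu\equiv\frac13$ and $\nu\equiv1$. Here $\frac12L$ is three times the matrix of the path on $2t+1$ vertices. By \eqref{eq:path},
\[
\lambda_k\le\frac{3\pi^2(k-1)^2}{(2t+1)^2}\le\frac{27\pi^2}{16}k^2\eta^2.\qedhere
\]
\end{proof}

\section{Examples}

\begin{example}[Cycle]
In a cycle of even length $m$, let $A$ be an arc of $m/2$ vertices. Then $s=2$, $h=h_{out}=4/m$, and every shell has at most two vertices. Theorem \ref{thm:buser} gives $\lambda_k\le8\pi^2(k-1)^2/m^2$. The exact value is $1-\cos(2\pi\lfloor k/2\rfloor/m)$, so the order $(k-1)^2h^2$ cannot be improved.
\end{example}

\begin{example}[Hypercube]
In $\{0,1\}^d$ with $d$ even, let $A$ consist of the vertices with fewer than $d/2$ ones. Then $\Sigma$ is the middle layer, which is the largest shell, and $s/|V|=\binom d{d/2}2^{-d}\le\sqrt{2/(\pi d)}$. Theorem \ref{thm:buser} gives $\lambda_2\le4\pi/d$, and the exact value is $2/d$. Unlike \cite[Example 7]{BRT}, this does not require knowing which set is optimal.
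\end{example}

\end{document}
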